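\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of path properties for stochastic FDEs]
{A short proof of the sample path and small ball theorems for stochastic
fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

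\begin{abstract}
Let $u$ be the solution, with zero initial data, of
\[
\partial^\beta u=-(-\Delta)^{\alpha/2}u+I_{0+}^\gamma[\dot W]
\quad\text{on }(0,\infty)\times\R^d,
\]
where $\dot W$ is a Gaussian noise that is fractional in time and space. Guo,
Song, Wang and Xiao obtained exact uniform and local moduli of continuity,
Chung's law of the iterated logarithm and small ball estimates for $u$. We
prove their space-time, temporal and spatial theorems by one short argument,
which needs neither strong local nondeterminism, nor a zero-one law, nor Fox
$H$-functions. The argument also identifies the limiting constants and removes
two auxiliary hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic fractional diffusion equation (FDE)
\begin{equation}\label{e:fde}
\partial^\beta u(t,x)=-(-\Delta)^{\alpha/2}u(t,x)+I_{0+}^\gamma[\dot W(t,x)],
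\qquad t>0,\ x\in\R^d,
\end{equation}
started from $u(0,\cdot)=0$ and, if $\beta>1$, from $\partial_tu(0,\cdot)=0$.
The parameters are $\alpha>0$, $\beta\in(0,2)$ and $\gamma\in[0,1)$. The
operators $\partial^\beta$ and $I_{0+}^\gamma$ are the Caputo derivative and the
Riemann--Liouville integral in time, and $(-\Delta)^{\alpha/2}$ has symbol
$|\xi|^\alpha$. The noise $\dot W$ is the mixed derivative of a fractional
Brownian sheet with indices $H_0\in[1/2,1)$ in time and $H_1,\dots,H_d\in(0,1)$
in space.

Exact path regularity for special cases of \eqref{e:fde} is due to Allouba and
Xiao \cite{AX}, Tudor and Xiao \cite{TX}, Herrell \emph{et al.} \cite{HSWX},
and Lee and Xiao \cite{LX}. The general equation was treated by Guo, Song, Wang
and Xiao \cite{GSWX}. Following Mueller and Tribe \cite{MT}, they write
$u=U-V$, where $U$ has stationary increments. They establish strong local
nondeterminism (SLND) for $U$, apply the general theorems of \cite{MWX,LuX}, and
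use asymptotics of Fox $H$-functions to show that $V$ is differentiable.

More recently, Chen, Lee and Xia \cite{CLX} studied noise of Riesz type in space
over a wider range of parameters. They treat $t$ and $x$ separately, by means of
SLND and zero-one laws. Lee and Zhang \cite{LZ} showed that, for the two moduli
of continuity, SLND can be replaced by correlation bounds and Slepian's
inequality; their constants again come from a zero-one law. Liu and Wang
\cite{LW} proved laws of the iterated logarithm (LIL) at time zero. For small
ball probabilities of stochastic heat equations see \cite{AJM,KKM}, and for
Gaussian processes in general see \cite{LS}.

We give a direct proof of the regularity and small ball theorems of \cite{GSWX}.
We keep the decomposition $u=U-V$, but handle space-time, time and space
together. There are three steps.
\begin{enumerate}[(a)]
\item One scaling estimate bounds the increments of both $U$ and $V$
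(Lemma~\ref{le:incr}). It shows that $V$ has a better H\"older exponent than
$U$, and no more is needed.
\item The spectral density of $U$ is bounded below on a cube. Hence $U$, sampled
on a lattice, contains an i.i.d.\ component. This replaces SLND in the small
ball estimate (Lemma~\ref{le:sbU}).
\item Along a sparse sequence of scales, the rescalings of $U$ are close to
i.i.d.\ copies of $U$ (Lemma~\ref{le:couple}). The local modulus and Chung's LIL
then follow from the Borel--Cantelli lemmas. Chung's constant is determined by
the \emph{lower limit} of the normalized small ball function, so no zero-one
law is required.
\end{enumerate}
Beyond the Fourier transform of the fundamental solution and one bound on the
Mittag-Leffler function, the proofs use only classical inequalities. As a
by-product, the constants are identified, and the auxiliary hypotheses of the
space-time and small ball theorems of \cite{GSWX} disappear. One constant in the
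temporal theorem has to be corrected; see Remark~\ref{re:time}.

Several devices are borrowed. The bound \eqref{e:mixed} is used in \cite{GSWX}.
Step (b) adapts an idea of Tsirelson for stationary processes, described in
\cite[Section 4]{AILZ}. Splitting into independent frequency bands, as in (c),
goes back at least to Monrad and Rootz\'en \cite{MR} and Talagrand \cite{Tal},
and is also used in \cite{LuX,LX}. Our use of Slepian's inequality is classical
and close to that of \cite{LZ}. The comparison of small ball constants is due to
Li \cite{Li}, and is applied to $u$ in \cite{GSWX}.

Section~\ref{se:sol} contains the estimates on the solution.
Section~\ref{se:reg} treats path regularity, and Section~\ref{se:sb} small ball
probabilities. The Gaussian tools are gathered in Appendix~\ref{se:app}.

\smallskip
The letters $c,C$ stand for positive finite constants that may vary from line
to line. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$, and
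$\|Y\|_K=\sup_K|Y|$. A \emph{box} is a product of nondegenerate compact
intervals. Gaussian fields are centered, and we always take continuous versions
(Lemma~\ref{le:dudley}). Statements of \cite{GSWX} are quoted and numbered as in
the arXiv version of November 2024.

\section{The solution and its increments}\label{se:sol}

\subsection{The fundamental solution}

Set $H=H_1+\dots+H_d$ and
\[
\theta_1=\beta+\gamma+H_0-1-\frac\beta\alpha(d-H),\qquad
\theta_2=\frac\alpha\beta\,\theta_1 .
\]
We assume throughout the existence condition of \cite{GSWX}, namely
$\alpha+\frac\alpha\beta\min(\gamma+H_0-1,0)>d-H$. Equivalently,
\begin{equation}\label{e:DL}
\theta_1>0\quad\text{and}\quad \alpha>d-H .
\end{equation}
With $c_a=\frac1{2\pi}\Gamma(2a+1)\sin(\pi a)$, the spatial spectral measure of
the noise is $\mu(\ud\xi)=\prod_{j=1}^dc_{H_j}|\xi_j|^{1-2H_j}\,\ud\xi$. It is
locally finite and homogeneous of degree $2(d-H)$. Let $\|\cdot\|_\mu$ be the
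norm of $L^2(\mu)$.

The fundamental solution of \eqref{e:fde} has spatial Fourier transform
(\cite[Theorem 2.8]{CGS})
\[
G(t,\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-t^\beta|\xi|^\alpha)\,
\one_{\{t>0\}},\qquad
E_{\beta,b}(y)=\sum_{k\ge0}\frac{y^k}{\Gamma(\beta k+b)} .
\]
For $\beta\in(0,2)$ and $b\in\R$ one has (\cite[Theorem 1.6]{Pod})
\begin{equation}\label{e:ML}
|E_{\beta,b}(-y)|\le \frac{C}{1+y},\qquad y\ge0 .
\end{equation}

\begin{lemma}\label{le:G}
\begin{enumerate}[(1)]
\item For $j\in\{0,1\}$, $0\le\lambda<\alpha-d+H$ and $t>0$,
\[
\big\||\xi|^\lambda\,\partial_t^jG(t,\xi)\big\|_\mu
= C\,t^{\theta_1-H_0-j-\lambda\beta/\alpha}.
\]
\item For $\xi\ne0$, the Fourier transform of the tempered distribution
$G(\cdot,\xi)$ is the function
$\tau\mapsto(i\tau)^{-\gamma}/((i\tau)^\beta+|\xi|^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Termwise differentiation gives
$\partial_t^jG=t^{\beta+\gamma-1-j}E_{\beta,\beta+\gamma-j}(-t^\beta|\xi|^\alpha)$.
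Substitute $\xi\to t^{-\beta/\alpha}\xi$. The remaining constant is finite by
\eqref{e:ML}, since $\lambda+d-H<\alpha$.

(2) The function $G(\cdot,\xi)$ is locally integrable, and by \eqref{e:ML} it is
bounded at infinity. For large $\operatorname{Re}w$, termwise integration gives
\[
\int_0^\infty e^{-wt}G(t,\xi)\,\ud t=\frac{w^{-\gamma}}{w^\beta+|\xi|^\alpha}.
\]
For $\operatorname{Re}w>0$ we have $|\arg w^\beta|\le\pi\beta/2<\pi$, so
$|w^\beta+|\xi|^\alpha|\ge c|\xi|^\alpha$. The identity therefore extends
analytically to this half-plane, and at $w=\delta+i\tau$ its right side is at
most $C|\xi|^{-\alpha}|\tau|^{-\gamma}$ in modulus. As $\gamma<1$, we may let
$\delta\downarrow0$ in the space of tempered distributions.
\end{proof}

\subsection{The solution and its decomposition}

We describe an integrand by its spatial Fourier transform $\varphi(s,\xi)$, and
write $\hat\varphi(\tau,\xi)$ for the further transform in $s$. The Wiener
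integral $W(\varphi)$ of a real integrand is the linear Gaussian map with
\begin{equation}\label{e:iso}
\|W(\varphi)\|_2^2=c_{H_0}\int_{\R^d}\int_\R|\hat\varphi(\tau,\xi)|^2
|\tau|^{1-2H_0}\,\ud\tau\,\mu(\ud\xi).
\end{equation}
By density of test functions, it is defined whenever the right side is finite.
The Hardy--Littlewood--Sobolev inequality states that
$\int|\hat\psi(\tau)|^2|\tau|^{1-2H_0}\ud\tau\le C\|\psi\|_{L^{1/H_0}(\R)}^2$
(see \cite{MMV}; for $H_0=1/2$ this is Plancherel's theorem). Since $1/H_0\le2$,
Minkowski's inequality then gives
\begin{equation}\label{e:mixed}
\|W(\varphi)\|_2\le C\Big(\int_\R\|\varphi(s,\cdot)\|_\mu^{1/H_0}\,\ud s\Big)^{H_0}.
\end{equation}

For $z=(t,x)\in\R\times\R^d$ put $G_z(s,\xi)=e^{-ix\cdot\xi}G(t-s,\xi)$. The
solution of \eqref{e:fde} is the stochastic convolution
\[
u(z)=W(\one_{\{s>0\}}G_z),\qquad t\ge0 .
\]
It is well defined, with $\|u(z)\|_2\le Ct^{\theta_1}$, by \eqref{e:mixed} and
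Lemma~\ref{le:G}(1). Because the isometry $W$ commutes with Bochner integrals,
integrating against a test function in $z$ gives the weak formulation
\cite[Definition 2.2]{GSWX}.

The space-time, temporal and spatial results concern the restrictions of $u$ to
translates of the following subspaces $\LL$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|c}
Case & $\LL$ & Hypotheses besides \eqref{e:DL} & $Q$\\ \hline
(J) & $\R\times\R^d$ & $\theta_1<1,\ \theta_2<1,\ \gamma<1-H_0$
    & $1/\theta_1+d/\theta_2$\\
(T) & $\R\times\{0\}$ & $\theta_1<1$ & $1/\theta_1$\\
(S) & $\{0\}\times\R^d$ & $\theta_2<1,\ \gamma<1-H_0$ & $d/\theta_2$
\end{tabular}
\end{center}
From now on we work in any one of these cases and identify $\LL$ with $\R^N$.
Define
\[
\rho(t,x)=|t|^{\theta_1}+|x|^{\theta_2},\qquad
D_r(t,x)=(r^{1/\theta_1}t,\ r^{1/\theta_2}x).
\]
Then $\rho(h-h')$ is a metric on $\LL$, $\rho(D_rh)=r\rho(h)$, and $D_r$
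multiplies volume in $\LL$ by $r^Q$. For $r\le1$, a bounded subset of $\LL$ can
be covered by $Cr^{-Q}$ balls of $\rho$-radius $r$. Fix $\eta\in(0,1)$ such that
\begin{equation}\label{e:eta}
(1+\eta)\theta_1<1\ \text{ in (J), (T)},\qquad
(1+\eta)\theta_2<\min(1,\alpha-d+H)\ \text{ in (J), (S)}.
\end{equation}
This is possible because $\gamma<1-H_0$ means exactly $\theta_2<\alpha-d+H$.

Fix a base point $z_0=(t_0,x_0)$ with $t_0\ge0$. For $h\in\LL$ let
\[
U(h)=W(G_{z_0+h}-G_{z_0}),\qquad
V(h)=W\big(\one_{\{s<0\}}(G_{z_0+h}-G_{z_0})\big).
\]
The next lemma shows that these are well defined. Whenever $z_0+h$ has
nonnegative time coordinate,
\begin{equation}\label{e:split}
u(z_0+h)-u(z_0)=U(h)-V(h).
\end{equation}

\begin{lemma}\label{le:incr}
For $h,h'\in\LL$,
\begin{equation}\label{e:incrUV}
\|U(h)-U(h')\|_2+\|V(h)-V(h')\|_2\le C\rho(h-h').
\end{equation}
If the time coordinates of $z_0+h$ and $z_0+h'$ are at least $a>0$, then
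\begin{equation}\label{e:incrV}
\|V(h)-V(h')\|_2\le Ca^{-\eta\theta_1}\rho(h-h')^{1+\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z_0+h=(t,x)$ and $h'-h=(v,y)\ne0$, where we may assume $v\ge0$. Put
$\rho=\rho(v,y)$ and $\ell=\rho^{1/\theta_1}$, so that $v\le\ell$ and
$|y|\le\ell^{\beta/\alpha}$. At time $s=t-r$, the $\mu$-norm of
$G_{z_0+h'}-G_{z_0+h}$ is
\[
\Phi(r)=\big\|e^{-iy\cdot\xi}G(r+v,\xi)-G(r,\xi)\big\|_\mu .
\]
By \eqref{e:mixed}, we only have to bound $\Phi$ in $L^{1/H_0}(\R)$ for
\eqref{e:incrUV}, and in $L^{1/H_0}(a,\infty)$ for \eqref{e:incrV}.

The triangle inequality and Lemma~\ref{le:G}(1) give
\[
\|\Phi\|_{L^{1/H_0}(-\infty,\ell)}
\le C\Big(\int_0^{2\ell}r^{\theta_1/H_0-1}\,\ud r\Big)^{H_0}=C\rho .
\]
Now let $r\ge\ell$ and $\lambda=(1+\eta)\theta_2$. We apply Lemma~\ref{le:G}(1)
with $j=1$ to the time increment, and the bound
$|e^{-iy\cdot\xi}-1|\le2|y|^\lambda|\xi|^\lambda$ to the space increment. (In
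case (S) the first is absent, and in case (T) the second.) By \eqref{e:eta},
\[
\Phi(r)\le Cr^{\theta_1-H_0}\Big(\frac vr+\frac{|y|^\lambda}{r^{\lambda\beta/\alpha}}\Big)
\le Cr^{\theta_1-H_0}\Big(\frac\ell r\Big)^{(1+\eta)\theta_1}
=C\rho^{1+\eta}\,r^{-H_0-\eta\theta_1}.
\]
Hence $\|\Phi\|_{L^{1/H_0}(a,\infty)}\le Ca^{-\eta\theta_1}\rho^{1+\eta}$ for
$a\ge\ell$. This proves \eqref{e:incrV} for such $a$, and the choice $a=\ell$
completes the proof of \eqref{e:incrUV}. For $a<\ell$, \eqref{e:incrV} follows
from \eqref{e:incrUV}.
\end{proof}

\begin{lemma}\label{le:spec}
There is a measure $m(\ud\omega)=f(\omega)\,\ud\omega$ on $\LL$, not depending
on $z_0$, such that
\begin{equation}\label{e:spec}
\|U(h)-U(h')\|_2^2=\int_\LL|e^{i(h-h')\cdot\omega}-1|^2\,m(\ud\omega).
\end{equation}
It satisfies
\begin{equation}\label{e:m}
m(D_rA)=r^{-2}m(A),\qquad m\{\rho>1\}<\infty,\qquad \inf_{[1,2]^N}f>0 .
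\end{equation}
In particular, for all $z\in\LL$ and $r>0$,
\begin{equation}\label{e:inv}
r^{-1}\big(U(z+D_r\,\cdot)-U(z)\big)\ \text{ has the same law as }U .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:iso} and Lemma~\ref{le:G}(2), formula \eqref{e:spec} holds with $m$
the projection onto $\LL$ of the measure
\begin{equation}\label{e:F}
\frac{c_{H_0}|\tau|^{1-2\gamma-2H_0}}
{|\tau|^{2\beta}+2|\tau|^\beta|\xi|^\alpha\cos(\pi\beta/2)+|\xi|^{2\alpha}}
\,\ud\tau\,\mu(\ud\xi).
\end{equation}
Since $1/\theta_2=\beta/(\alpha\theta_1)$, this measure is homogeneous under
$D_r$ of degree
\[
\theta_1^{-1}\big(2-2\gamma-2H_0-2\beta+2\tfrac\beta\alpha(d-H)\big)=-2 .
\]
Its density is bounded below on $[1,2]^{1+d}$. Both properties pass to the
projection. Next, average \eqref{e:spec}, with $h'=0$, over $h\in[-1,1]^N$. The
left side stays finite by Lemma~\ref{le:incr}. The integrand becomes
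$2(1-\prod_j\omega_j^{-1}\sin\omega_j)$, which is bounded below on $\{\rho>1\}$.
Thus $m\{\rho>1\}<\infty$. Finally, \eqref{e:inv} holds because both Gaussian
fields vanish at $0$ and satisfy \eqref{e:spec}.
\end{proof}

\section{Regularity of the solution}\label{se:reg}

\subsection{An argument common to the three cases}

Let $K\subset\LL$ be either the ball $\BB=\{\rho\le1\}$ or a box containing $0$.
Then $D_rK$ increases with $r$. For a field $Y$ on $K$ define
\[
\kappa_K^-(Y)=\liminf_{\e\to0^+}\big(-\e^Q\log\PP\{\|Y\|_K\le\e\}\big),
\]
and define $\kappa_K^+(Y)$ in the same way with $\limsup$. All limits below will
be expressed through the two numbers
\begin{equation}\label{e:const}
\sigma=\max_{h\in\LL,\ \rho(h)=1}\|U(h)\|_2\in(0,\infty),\qquad
\kappa_K=\kappa_K^-(U).
\end{equation}
They do not depend on $z_0$. Fix a point $h_*$ at which the maximum is attained.

Let $\cM=\cM_1+i\cM_2$, where $\cM_1,\cM_2$ are independent real white noises on
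$\LL$. For $0\le g\le f$, the field
\[
X_g(h)=\operatorname{Re}\int_\LL(e^{ih\cdot\omega}-1)\sqrt{g(\omega)}\,\cM(\ud\omega)
\]
satisfies \eqref{e:spec} with $g(\omega)\,\ud\omega$ in place of $m$. The next
three results concern only the law of $U$, so in their proofs we take $U=X_f$.
We write $U^A=X_{f\one_A}$. Disjoint sets $A$ give independent fields.

\begin{lemma}\label{le:sbU}
We have $0<\kappa_K^-(U)\le\kappa_K^+(U)<\infty$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{e:incrUV} and Lemma~\ref{le:tal}. For positivity,
let $A=[1,2]^N$ and choose $c>0$ with $f\ge c$ on $A$. The stationary field
$Z(h)=\sqrt c\,\operatorname{Re}\int_Ae^{ih\cdot\omega}\cM(\ud\omega)$ has
covariance $c\int_A\cos(h\cdot\omega)\,\ud\omega$, which vanishes on
$2\pi\Z^N\setminus\{0\}$. Its values on $2\pi\Z^N$ are therefore i.i.d.
Moreover, $U$ has the law of $Z-Z(0)+U'$, where $U'$ is a copy of
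$X_{f-c\one_A}$ independent of $Z$.

For small $\e$, the set $D_{1/\e}K$ contains $n\ge c'\e^{-Q}$ nonzero points of
$2\pi\Z^N$. Condition on $Z(0)$ and $U'$. For $|Z-Z(0)+U'|\le1$ to hold at these
points, each of the $n$ independent values of $Z$ must lie in a prescribed
interval of length $2$. Hence, by \eqref{e:inv},
\[
\PP\{\|U\|_K\le\e\}=\PP\{\|U\|_{D_{1/\e}K}\le1\}
\le\PP\{|Z(0)|\le1\}^{c'\e^{-Q}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:couple}
There are $r_n\downarrow0$ with $\log\log(1/r_n)\sim\log n$ and, on an enlarged
probability space, i.i.d.\ copies $U_n$ of $U$ such that
\[
\big\|r_n^{-1}U(D_{r_n}\cdot)-U_n\big\|_K=o(1/n)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $\nu=3/\eta$ and $r_n=(n!)^{-2\nu}$. The bands
$A_n=\{\omega:n^{-\nu}<r_n\rho(\omega)\le n^\nu\}$ are disjoint. Take independent
copies $\cM^{(n)}$ of $\cM$, independent of $\cM$, and let $Y_n$ be the field
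$U^{A_n^c}$ built from $\cM^{(n)}$. Then the fields $U^{A_n}+Y_n$ are i.i.d.\
copies of $U$. By \eqref{e:inv}, so are
\[
U_n=r_n^{-1}(U^{A_n}+Y_n)(D_{r_n}\cdot).
\]
The error is $r_n^{-1}(U^{A_n^c}-Y_n)(D_{r_n}\cdot)$. By the homogeneity of $m$,
each of its two terms has the law of $U^{B_n}$, where
$B_n=\{\rho\le n^{-\nu}\}\cup\{\rho>n^\nu\}$.

By \eqref{e:m}, $m\{\rho>r\}=Cr^{-2}$ for all $r>0$. By \eqref{e:eta},
$|h\cdot\omega|\le C\rho(\omega)^{1+\eta}$ for $h\in K$ and $\rho(\omega)\le1$.
Therefore, for $h\in K$,
\[
\|U^{B_n}(h)\|_2^2\le C\int_0^{n^{-\nu}}r^{2+2\eta}\,r^{-3}\,\ud r+Cn^{-2\nu}
\le Cn^{-6}.
\]
The increments of $U^{B_n}$ have smaller variance than those of $U$. So
Lemma~\ref{le:dudley} gives $\E\|U^{B_n}\|_K\le Cn^{-3}\sqrt{\log(n+1)}$. Thus
$\sum_nn\,\E\|U^{B_n}\|_K<\infty$, and the claim follows.
\end{proof}

\begin{proposition}\label{pr:U}
Let $I\subset\LL$ be a box. Almost surely,
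\begin{align}
\lim_{\e\to0^+}\ \sup_{\substack{h,h'\in I\\0<\rho(h-h')\le\e}}
\frac{|U(h)-U(h')|}{\rho(h-h')\sqrt{\log(1+\rho(h-h')^{-1})}}
&=\sigma\sqrt{2Q},\label{e:unif}\\
\lim_{\e\to0^+}\ \sup_{0<\rho(h)\le\e}
\frac{|U(h)|}{\rho(h)\sqrt{\log\log(1+\rho(h)^{-1})}}
&=\sigma\sqrt2,\label{e:loc}\\
\liminf_{r\to0^+}\frac{\|U\|_{D_rK}}{r(\log\log r^{-1})^{-1/Q}}
&=\kappa_K^{1/Q}.\label{e:chung}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: upper bounds in \eqref{e:unif} and \eqref{e:loc}.} Put
\[
S(z,k)=\sup\Big\{\frac{|U(z'+h)-U(z')|}{\rho(h)}:\
\rho(z'-z)\le e^{-k},\ e^{-k-1}\le\rho(h)\le e^{-k}\Big\}.
\]
By \eqref{e:inv}, $S(z,k)$ has the law of $S(0,0)$. The latter is the supremum
norm of a continuous Gaussian field on a compact set, with maximal variance
$\sigma^2$. By the Borell--TIS inequality,
\[
\PP\{S(0,0)>y\}\le\exp\big(-(1+o(1))\,y^2/(2\sigma^2)\big),\qquad y\to\infty .
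\]
Cover $I$ by $Ce^{kQ}$ balls of radius $e^{-k}$ with centers $z_{k,j}$. For every
$c>\sigma$, both
\[
\sum_k\sum_j\PP\{S(z_{k,j},k)>c\sqrt{2Qk}\}\quad\text{and}\quad
\sum_k\PP\{S(0,k)>c\sqrt{2\log k}\}
\]
are finite. The Borel--Cantelli lemma gives the two upper bounds.

\smallskip
\emph{Step 2: lower bound in \eqref{e:unif}.} The field $Y(z)=U(z+h_*)-U(z)$ is
stationary, with variance $\sigma^2$ and covariance
$\int\cos(z\cdot\omega)|e^{ih_*\cdot\omega}-1|^2f(\omega)\,\ud\omega$. Let
$\delta\in(0,1)$. By the Riemann--Lebesgue lemma there is $R$ such that its
correlations between distinct points of $R\Z^N$ are at most $\delta$.

For small $r$, there are $n\ge cr^{-Q}$ points $z\in R\Z^N$ for which $D_rz$ and
$D_r(z+h_*)$ lie in $I$. The corresponding increments
$r^{-1}(U(D_r(z+h_*))-U(D_rz))$ have the same joint law as the $Y(z)$. By
Slepian's inequality their maximum is stochastically larger than
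\[
\sigma\Big(\sqrt\delta\,\zeta_0+\sqrt{1-\delta}\,\max_{1\le j\le n}\zeta_j\Big),
\]
where the $\zeta_j$ are i.i.d.\ standard normal. So it exceeds
$(1-\delta)\sigma\sqrt{2Q\log(1+1/r)}$ with probability tending to $1$ as
$r\to0$. Consequently, for each fixed $\e$, the supremum in \eqref{e:unif} is
a.s.\ at least $(1-\delta)\sigma\sqrt{2Q}$. Let $\delta\downarrow0$.

\smallskip
\emph{Step 3: lower bound in \eqref{e:loc}.} Use Lemma~\ref{le:couple} with
$K=\BB$. The variables $U_n(h_*)$ are i.i.d.\ $N(0,\sigma^2)$, so
$\limsup_n|U_n(h_*)|/\sqrt{2\log n}=\sigma$ a.s. Now take $h=D_{r_n}h_*$ in
\eqref{e:loc}.

\smallskip
\emph{Step 4: proof of \eqref{e:chung}.} For $c>0$ and $n\ge2$, let
$\e_n=c(\log n)^{-1/Q}$ and $p_n=\PP\{\|U\|_K\le\e_n\}$.

Suppose $c^Q<\kappa_K$. Then $p_n\le n^{-b}$ for some $b>1$ and all large $n$.
Fix $q\in(0,1)$. By \eqref{e:inv} and the Borel--Cantelli lemma, a.s.\
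$\|U\|_{D_{q^n}K}>q^n\e_n$ for all large $n$. For $q^n\le r\le q^{n-1}$ this
gives $\|U\|_{D_rK}>qr\e_n$. So the lower limit in \eqref{e:chung} is at least
$qc$. Let $q\uparrow1$ and $c\uparrow\kappa_K^{1/Q}$.

Suppose $c^Q>\kappa_K$. We claim that $\sum p_n=\infty$. If not, then
$p_n\le1/n$ for large $n$, because $p_n$ is nonincreasing. For
$\e_{n+1}<\e\le\e_n$ we would get
\[
-\e^Q\log\PP\{\|U\|_K\le\e\}\ge\e_{n+1}^Q\log n\longrightarrow c^Q,
\]
which contradicts $\kappa_K<c^Q$. By the second Borel--Cantelli lemma, a.s.\
$\|U_n\|_K\le\e_n$ for infinitely many $n$. For these $n$,
Lemma~\ref{le:couple} gives $\|U\|_{D_{r_n}K}\le(1+o(1))r_n\e_n$. So the lower
limit is at most $c$. Let $c\downarrow\kappa_K^{1/Q}$.
\end{proof}

\begin{proposition}\label{pr:u}
Suppose that $t_0>0$ and $z_0+I\subset(0,\infty)\times\R^d$. Then
\eqref{e:unif}--\eqref{e:chung} hold a.s.\ with $u(z_0+\cdot)-u(z_0)$ in place of
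$U$.
\end{proposition}

\begin{proof}
Let $I'$ be a box containing $I$ and a neighborhood of $0$, with
$z_0+I'\subset(0,\infty)\times\R^d$. Let $O_k$ be the supremum of $|V(h)-V(h')|$
over $h,h'\in I'$ with $\rho(h-h')\le2^{-k}$. By Lemmas~\ref{le:incr} and
\ref{le:dudley}, $\E O_k\le C2^{-k(1+\eta)}\sqrt k$. Hence
$\sum_k2^{k(1+\eta/2)}O_k<\infty$ a.s., and so
\[
|V(h)-V(h')|=O\big(\rho(h-h')^{1+\eta/2}\big)\quad\text{uniformly on $I'$, a.s.}
\]
Since $V(0)=0$, the term $V$ in \eqref{e:split} contributes to none of the three
limits.
\end{proof}

\subsection{Space-time joint regularity}

We can now prove the main theorem.

\begin{theorem}[Space-time joint regularity]\label{th:joint}
Assume \eqref{e:DL}, $\theta_1<1$, $\theta_2<1$ and $\gamma<1-H_0$. Let
$Q=1/\theta_1+d/\theta_2$ and $I=[a,b]\times[-M,M]^d$, where $0<a<b$ and $M>0$.
Let $\sigma,\kappa_\BB\in(0,\infty)$ be the constants \eqref{e:const} of case
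{\rm(J)}.
\begin{enumerate}[(1)]
\item (Uniform modulus of continuity.) Almost surely,
\[
\lim_{\e\to0^+}\sup_{\substack{z,z'\in I\\0<\rho(z-z')\le\e}}
\frac{|u(z)-u(z')|}{\rho(z-z')\sqrt{\log(1+\rho(z-z')^{-1})}}=\sigma\sqrt{2Q}.
\]
\item (Local modulus of continuity.) For each $z\in I$, almost surely,
\[
\lim_{\e\to0^+}\sup_{0<\rho(h)\le\e}
\frac{|u(z+h)-u(z)|}{\rho(h)\sqrt{\log\log(1+\rho(h)^{-1})}}=\sigma\sqrt2 .
\]
\item (Chung's LIL.) For each $z\in I$, almost surely,
\[
\liminf_{\e\to0^+}\sup_{\rho(h)\le\e}
\frac{|u(z+h)-u(z)|}{\e(\log\log\e^{-1})^{-1/Q}}=\kappa_\BB^{1/Q}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:u} in case (J), with base point $z_0=z\in I$, the box
$I-z$ and $K=\BB$. Lemma~\ref{le:sbU} gives $0<\kappa_\BB<\infty$.
\end{proof}

\begin{remark}[Comparison with earlier work]
Theorem~\ref{th:joint} contains \cite[Theorem 3.7]{GSWX}. That theorem assumes in
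addition $\alpha-d+H>1$, and leaves its three constants unspecified.
\end{remark}

\subsection{Temporal regularity}

In case (T), \eqref{e:inv} shows that $U/\sqrt{C_1}$ is a two-sided standard
fractional Brownian motion of index $\theta_1$, where $C_1=\sigma^2$.
Substituting $\xi\to|\tau|^{\beta/\alpha}\xi$ in \eqref{e:F} gives
\[
C_1=2c_{H_0}\int_\R\frac{1-\cos\tau}{|\tau|^{2\theta_1+1}}\,\ud\tau
\int_{\R^d}\frac{\mu(\ud\xi)}{1+2|\xi|^\alpha\cos(\pi\beta/2)+|\xi|^{2\alpha}} .
\]
Let $\kappa=-\lim_{\e\to0^+}\e^{1/\theta_1}\log\PP\{\|B\|_{[0,1]}\le\e\}$ be the
small ball constant of a standard fractional Brownian motion $B$ of index
$\theta_1$; the limit exists by \cite[Theorem 6.9]{LS}. Then
\begin{equation}\label{e:fbm}
\kappa^\pm_{[0,1]}(U)=C_1^{1/(2\theta_1)}\kappa,\qquad
\kappa^\pm_{[-1,1]}(U)=2\,C_1^{1/(2\theta_1)}\kappa .
\end{equation}
The first identity is the definition of $\kappa$. For the second,
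Lemma~\ref{le:li} allows us to subtract the constant field $U(-1)$. This turns
$U$ on $[-1,1]$ into a copy of $U$ on $[0,2]$, and scaling gives the factor $2$.

\begin{theorem}[Temporal regularity]\label{th:time}
Assume \eqref{e:DL} and $\theta_1<1$. Fix $x\in\R^d$, $t>0$ and $0<a<b$. Almost
surely,
\begin{gather*}
\lim_{\e\to0^+}\sup_{\substack{s,s'\in[a,b]\\0<|s-s'|\le\e}}
\frac{|u(s,x)-u(s',x)|}{|s-s'|^{\theta_1}\sqrt{\log(1+|s-s'|^{-1})}}=\sqrt{2C_1},\\
\lim_{\e\to0^+}\sup_{0<|s|\le\e}
\frac{|u(t+s,x)-u(t,x)|}{|s|^{\theta_1}\sqrt{\log\log(1+|s|^{-1})}}=\sqrt{2C_1},\\
\liminf_{\e\to0^+}\sup_{0\le s\le\e}
\frac{|u(t+s,x)-u(t,x)|}{\e^{\theta_1}(\log\log\e^{-1})^{-\theta_1}}
=\sqrt{C_1}\,\kappa^{\theta_1}.
\end{gather*}
If the last supremum is taken over $|s|\le\e$, the lower limit is
$\sqrt{C_1}\,(2\kappa)^{\theta_1}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:u} in case (T), with $z_0=(t,x)$ and $K=[0,1]$ or
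$K=[-1,1]$, and use \eqref{e:fbm}. Here $\rho=|s|^{\theta_1}$ and $Q\theta_1=1$.
Replacing $\rho$ by $|s|$ changes a single logarithm asymptotically by the factor
$\theta_1$, and does not affect an iterated logarithm.
\end{proof}

\begin{remark}[Comparison with earlier work]\label{re:time}
This is \cite[Theorem 3.12]{GSWX}, with one correction. Chung's LIL is stated
there with the supremum over $|s|\le\e$ and the constant
$\sqrt{C_1}\kappa^{\theta_1}$. That constant belongs to the one-sided supremum.
The extra factor is easy to see for $\theta_1=1/2$: the two halves of $U$ are
then independent, so the small ball probability on $[-1,1]$ is the square of
that on $[0,1]$.
\end{remark}

\subsection{Spatial regularity}

\begin{theorem}[Spatial regularity]\label{th:space}
Assume \eqref{e:DL}, $\theta_2<1$ and $\gamma<1-H_0$. Let
$\sigma,\kappa_\BB\in(0,\infty)$ be the constants \eqref{e:const} of case
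{\rm(S)}. Fix $t>0$, $x\in\R^d$ and $M>0$. Almost surely,
\begin{gather*}
\lim_{\e\to0^+}\sup_{\substack{y,y'\in[-M,M]^d\\0<|y-y'|\le\e}}
\frac{|u(t,y)-u(t,y')|}{|y-y'|^{\theta_2}\sqrt{\log(1+|y-y'|^{-1})}}=\sigma\sqrt{2d},\\
\lim_{\e\to0^+}\sup_{0<|y|\le\e}
\frac{|u(t,x+y)-u(t,x)|}{|y|^{\theta_2}\sqrt{\log\log(1+|y|^{-1})}}=\sigma\sqrt2,\\
\liminf_{\e\to0^+}\sup_{|y|\le\e}
\frac{|u(t,x+y)-u(t,x)|}{\e^{\theta_2}(\log\log\e^{-1})^{-\theta_2/d}}
=\kappa_\BB^{\theta_2/d}.
\end{gather*}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:u} in case (S), with $z_0=(t,x)$ and $K=\BB$. Here
$\rho=|y|^{\theta_2}$ and $Q\theta_2=d$.
\end{proof}

This recovers \cite[Theorem 3.17]{GSWX} and identifies its constants.

\section{Small ball probability}\label{se:sb}

Near $t=0$ the field $V$ is not smoother than $U$. The affected region is thin,
however, and this suffices for small ball estimates.

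\begin{proposition}\label{pr:sb}
Let $K\ni0$ be a box in $\LL$ with $z_0+K\subset[0,\infty)\times\R^d$. In case
{\rm(S)} assume $t_0>0$. Then
\[
\kappa_K^\pm\big(u(z_0+\cdot)-u(z_0)\big)=\kappa_K^\pm(U).
\]
\end{proposition}

\begin{proof}
We estimate the covering numbers $\cN(\e)$ of $K$ in the metric
$\|V(h)-V(h')\|_2$. Fix a small $a>0$. By \eqref{e:incrV}, the part of $K$ on
which $z_0+h$ has time coordinate at least $a$ needs at most
$C_a\e^{-Q/(1+\eta)}$ balls. The rest is empty in case (S). In the other cases it
lies in a slab of duration $a$, and by \eqref{e:incrUV} it needs at most
$(Ca+o(1))\e^{-Q}$ balls, with $C$ independent of $a$. As $a$ is arbitrary,
$\cN(\e)=o(\e^{-Q})$. Lemma~\ref{le:tal} gives $\kappa_K^+(V)=0$. Now apply
Lemma~\ref{le:li} to \eqref{e:split}.
\end{proof}

\begin{theorem}\label{th:sb}
Assume \eqref{e:DL}.
\begin{enumerate}[(1)]
\item (Time.) In case {\rm(T)}, for every $x\in\R^d$,
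\[
\lim_{\e\to0^+}\e^{1/\theta_1}\log\PP\Big\{\max_{t\in[0,1]}|u(t,x)|\le\e\Big\}
=-C_1^{1/(2\theta_1)}\kappa .
\]
\item (Space.) In case {\rm(S)} there are $c,C>0$, independent of $t$, such that
for every $t>0$ and all $\e$ below a threshold depending on $t$,
\[
e^{-C\e^{-d/\theta_2}}\le\PP\Big\{\max_{x\in[-1,1]^d}|u(t,x)-u(t,0)|\le\e\Big\}
\le e^{-c\e^{-d/\theta_2}} .
\]
\item (Space-time.) In case {\rm(J)} there are $c,C>0$ such that for all small
$\e$,
\[
e^{-C\e^{-Q}}\le\PP\Big\{\max_{[0,1]\times[-1,1]^d}|u|\le\e\Big\}
\le e^{-c\e^{-Q}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:sb} with $z_0=(0,x)$, $(t,0)$ and $(0,0)$ respectively,
and recall that $u(0,\cdot)=0$. Part (1) follows from \eqref{e:fbm}. Parts (2)
and (3) follow from Lemma~\ref{le:sbU}, since the law of $U$ does not depend on
$z_0$.
\end{proof}

\begin{remark}[Comparison with earlier work]
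Theorem~\ref{th:sb} contains \cite[Theorem 4.3]{GSWX}. In parts (1) and (3) that
theorem also requires $\beta+\gamma\le2$ or $\frac\beta\alpha(d-H)-H_0<1$.
\end{remark}

\appendix
\section{Some Gaussian inequalities}\label{se:app}

We use the following classical facts about centered Gaussian fields $Y$.
\begin{itemize}
\item \emph{Borell--TIS} \cite[Chapter 2]{AT}. If $Y$ is continuous on a compact
set $K$ and has maximal variance $\sigma^2$, then $\E\|Y\|_K<\infty$ and
$\PP\{\|Y\|_K>\E\|Y\|_K+y\}\le2e^{-y^2/(2\sigma^2)}$ for $y>0$.
\item \emph{Slepian} \cite[Chapter 2]{AT}. Of two Gaussian vectors with the same
variances, the one with entrywise smaller covariances has the stochastically
larger maximum.
\item \emph{\v Sid\'ak} \cite{Sid}. For a countable Gaussian family,
$\PP\{|Y_j|\le a_j\text{ for all }j\}\ge\prod_j\PP\{|Y_j|\le a_j\}$.
\item \emph{Gaussian correlation inequality} \cite{Roy}. For jointly Gaussian
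continuous $X,Y$ on $K$,
$\PP\{\|X\|_K\le a,\ \|Y\|_K\le b\}\ge\PP\{\|X\|_K\le a\}\,\PP\{\|Y\|_K\le b\}$.
It enters only through Lemma~\ref{le:li}, and is not needed for
Theorem~\ref{th:joint}.
\end{itemize}
Below, $K\subset\LL$ is compact and $\cN(\e)$ is its covering number in the
metric $\|Y(h)-Y(h')\|_2$.

The first lemma is Dudley's entropy bound (see \cite[Section 2.2]{VW}) in the
case $\cN(\e)\le C(1+\e^{-Q})$.

\begin{lemma}\label{le:dudley}
If $\|Y(h)-Y(h')\|_2\le C_0\rho(h-h')$ on $K$, then $Y$ has a continuous version,
and for all $\delta>0$,
\[
\E\sup\big\{|Y(h)-Y(h')|:\ \|Y(h)-Y(h')\|_2\le\delta\big\}
\le C\delta\sqrt{\log(2+1/\delta)} .
\]
The constant $C$ depends only on $C_0$, $K$ and $\rho$.
\end{lemma}

The second lemma is a form of Talagrand's bound \cite[Lemma 2.2]{Tal}. We include
the standard proof, because we need linear dependence on the entropy.

\begin{lemma}\label{le:tal}
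If $Y$ is continuous on $K\ni0$ and $Y(0)=0$, then
\[
\kappa_K^+(Y)\le C_Q\limsup_{\e\to0^+}\e^Q\cN(\e),
\]
where $C_Q$ depends only on $Q$.
\end{lemma}

\begin{proof}
Let $A$ be larger than the upper limit, and let $2^{-k_0}$ exceed the diameter of
$K$ in the metric of $Y$. For $k\ge k_0$ choose $2^{-k}$-nets $T_k$ with
$T_{k_0}=\{0\}$ and $|T_k|\le A2^{kQ}+A'$, where $A'$ is a constant. Link each
point of $T_k$ to a point of $T_{k-1}$ at distance at most $2^{1-k}$.

Fix $n\ge1$. If, for every $k$, the increments of $Y$ along the links of level
$k$ are at most $2^{1-n-|k-n|/2}$ in absolute value, then summing along chains
gives $\|Y\|_K\le12\cdot2^{-n}$ a.s. Let $\zeta$ be standard normal, and put
$\psi(j)=-\log\PP\{|\zeta|\le2^{j-|j|/2}\}$. Then $\psi(j)=O(|j|)$ as
$j\to-\infty$, and $\psi(j)$ decays faster than exponentially as $j\to+\infty$.
By \v Sid\'ak's inequality,
\[
-\log\PP\{\|Y\|_K\le12\cdot2^{-n}\}\le\sum_{k>k_0}(A2^{kQ}+A')\psi(k-n)
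\le A2^{nQ}\sum_{j\in\Z}2^{jQ}\psi(j)+O(n^2).
\]
The last series converges, and monotonicity in $\e$ finishes the proof.
\end{proof}

The last lemma is Li's comparison principle \cite{Li}.

\begin{lemma}\label{le:li}
If $X,Y$ are jointly Gaussian and continuous on $K$, and $\kappa_K^+(Y)=0$, then
$\kappa_K^\pm(X+Y)=\kappa_K^\pm(X)$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$, the Gaussian correlation inequality gives
\[
\PP\{\|X+Y\|_K\le\e\}\ge\PP\{\|X\|_K\le(1-\delta)\e\}\,\PP\{\|Y\|_K\le\delta\e\}.
\]
Hence $\kappa_K^\pm(X+Y)\le(1-\delta)^{-Q}\kappa_K^\pm(X)$. Let
$\delta\downarrow0$, and then apply the result to the pair $X+Y$, $-Y$.
\end{proof}

\end{document}
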